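\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ii}{\mathbf i}
\newcommand{\tS}{{\mathcal S}}
\newcommand{\Mmod}{M_{\textup{mod}}}
\newcommand{\Smod}{\tS_{\textup{mod}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[The second Betti number of a modification]
{The second Betti number of a hyperk\"ahler modification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A short proof is given of the theorem of Dancer and Swann that
  modification raises the second Betti number of a simply connected
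  hyperk\"ahler manifold by one.  It consists of applying one exact
  sequence to two circle actions on the same manifold.  Only the vanishing
  of the first Betti number is required.  The original proof tacitly takes
  a level set of the moment map to be connected; the correction term for
  disconnected level sets is found, and shown by example to be needed.
\end{abstract}

\maketitle

\begin{center}
  \begin{minipage}{0.7\linewidth}
    \begin{small}
      \tableofcontents
    \end{small}
  \end{minipage}
\end{center}

\section{Introduction}

The modification of Dancer \& Swann~\cite{DS:mod} is a hyperk\"ahler
counterpart of Lerman's symplectic cut~\cite{Lerman}.  From a hyperk\"ahler
manifold~$M$ with a tri-Hamiltonian circle action it produces another,
$\Mmod$, in which the orbits in one level set~$X$ of the moment map have
been collapsed.  Their main theorem is that $b_2(\Mmod)=b_2(M)+1$ when $M$
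is simply connected and $M$ and~$X$ have finite topological type.  In this
note we give a simpler proof.

Dancer \& Swann observed that a single manifold~$N$ maps onto both $M$
and~$\Mmod$.  They delete~$X$ and the corresponding subsets of $N$
and~$\Mmod$, so that both maps become circle bundles.  They compare the
complements by two Gysin sequences, two homotopy sequences and an argument
excluding roots of a circle bundle.  The deleted sets are then restored
using the Hurewicz theorem, a Thom-Gysin sequence and the computation of a
Poincar\'e dual.  We know of no other proof in this generality.  Finer
information is available for special families, see Fisher~\cite{Fisher} for
toric hyperk\"ahler manifolds and Dancso, McBreen \& Shende~\cite{DMS} for
related spaces associated to graphs.

We use the same manifold~$N$, but compute with the whole of it.  Both $M$
and~$\Mmod$ are quotients of~$N$ by circle actions.  The action that
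gives~$M$ has fixed set~$X$, and the presence of a connected fixed set
forces $b_2(M)=b_2(N)$.  The action that gives~$\Mmod$ is free, and so
$b_2(\Mmod)=b_2(N)+1$.  Both equalities are read off from the Gysin
sequence of a semi-free circle action, without evaluating any of its maps.
That sequence is classical, being a form of the Smith-Gysin
sequence~\cite[Chapter~III]{Bredon}; only its use here is ours, and we
include its short derivation from the Thom isomorphism.  The argument works
over the integers, needs no finiteness assumption, and uses only $b_1(M)=0$
in place of simple connectivity.

One hypothesis calls for comment.  Connectedness of~$X$ is not listed
in~\cite[Theorem~4.4]{DS:mod}, but the proof there uses it in writing
$H^0(X)=\mathbb R$.  We obtain a formula for~$b_2(\Mmod)$ that holds for
every~$X$ and reduces to theirs when $X$ is connected.  An example with two
components shows that their formula can fail otherwise.  The note ends with
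a consequence for three-Sasaki manifolds.

\section{Hyperk\"ahler modifications}

We begin by recalling the construction from~\cite[\S3]{DS:mod}.  Write
points of $\mathbb H=\mathbb C^2$ as $q=(z,w)$, and let $\lambda\in S^1$
act by $\lambda\cdot(z,w)=(\lambda z,\lambda^{-1}w)$.  The hyperk\"ahler
moment map is
\begin{equation*}
  \phi\colon\mathbb H\to\mathbb R\times\mathbb C=\mathbb R^3,\qquad
  \phi(z,w)=\bigl(\tfrac12(\abs z^2-\abs w^2),\,\ii zw\bigr).
\end{equation*}
This is the cone on the Hopf map: it is surjective, its fibres are the
orbits, and $\abs{\phi(q)}=\tfrac12\abs q^2$.

Let $M$ be a hyperk\"ahler manifold carrying a tri-Hamiltonian circle
action, with moment map $\mu\colon M\to\mathbb R^3$.  For
$\varepsilon\in\mathbb R^3$ put
\begin{equation*}
  X=\mu^{-1}(\varepsilon),\qquad
  N=\{\,(m,q)\in M\times\mathbb H:\mu(m)-\phi(q)=\varepsilon\,\}.
\end{equation*}
The circle acts on~$N$ by
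\begin{equation}
  \label{eq:first}
  \lambda\colon(m,q)\mapsto(\lambda\cdot m,\,\lambda^{-1}\cdot q).
\end{equation}

\begin{definition}
  The quotient~$\Mmod$ of~$N$ by~\eqref{eq:first} is called the
  \emph{modification} of~$M$ at level~$\varepsilon$.  It is \emph{good} if
  $X$ is non-empty and the circle acts freely on~$X$.
\end{definition}

For a good modification the action~\eqref{eq:first} is free, since at each
point of~$N$ either $q\ne0$ or $m\in X$.  As for any hyperk\"ahler quotient
by a free circle action~\cite{HKLR}, $N$~is then a smooth manifold and
$\Mmod$ is hyperk\"ahler.

\section{Topology}

Fix a good modification.  As in~\cite[\S4]{DS:mod}, consider the maps
\begin{equation*}
  M\xleftarrow{\ \pi\ }N\xrightarrow{\ p\ }\Mmod,
\end{equation*}
where $\pi(m,q)=m$ and $p$ is the orbit map of~\eqref{eq:first}.  The
manifold~$N$ has a second circle action
\begin{equation}
  \label{eq:second}
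  \lambda\colon(m,q)\mapsto(m,\,\lambda\cdot q),
\end{equation}
which fixes $X\times\{0\}$ and is free elsewhere.  By the three properties
of~$\phi$ listed above, $\pi$~is surjective, has the orbits
of~\eqref{eq:second} as its fibres, and is proper.  It therefore identifies
the orbit space of~\eqref{eq:second} homeomorphically with~$M$.

Throughout we use singular cohomology with coefficients in~$R=\mathbb Z$
or~$\mathbb R$.

\subsection{Semi-free actions}

A circle action is \emph{semi-free} if it is free outside its fixed set.
The following version of the Gysin sequence is well known; compare
\cite[Chapter~III]{Bredon}, and \cite{RS} for the analogue for~$S^3$.

\begin{lemma}
  \label{lem:gysin}
  Let the circle act smoothly and semi-freely on a manifold~$N$, with orbit
  space~$Q$ and with fixed set~$F$, possibly empty.  Regarding $F$ also as
  a subset of~$Q$, there is an exact sequence
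  \begin{equation*}
    \dotsb\to H^{k-2}(Q,F)\xrightarrow{\ \delta\ }H^k(Q)\to H^k(N)\to
    H^{k-1}(Q,F)\xrightarrow{\ \delta\ }\dotsb.
  \end{equation*}
\end{lemma}

We shall use the Thom isomorphism in relative form: if $L\to B$ is a
complex line bundle, $L'$~is the complement of the zero section and
$A\subset B$ is open, then $H^k(L,L'\cup L_A)\cong H^{k-2}(B,A)$.  Here and
below a subscript denotes the part lying over a subset of the base.  This
is the usual statement~\cite[\S10]{MS} for $B$ and for~$A$, combined by the
five lemma.

\begin{proof}
  Let $E=(N\times\mathbb C)/S^1$ and
  $E'=(N\times(\mathbb C\setminus\{0\}))/S^1$, for the diagonal action.
  Then $E$ deformation retracts onto~$Q$, while
  $E'\cong N\times\mathbb R_{>0}$, and up to homotopy the inclusion
  $E'\subset E$ is the orbit map $N\to Q$.  The sequence of the pair
  $(E,E')$ is thus the one required, once we know that
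  $H^k(E,E')\cong H^{k-2}(Q,F)$.

  Take an open invariant tubular neighbourhood~$V$ of the closed
  submanifold $F\subset N$~\cite[\S VI.2]{Bredon}, and put $U=V/S^1$.  Both
  $V$ and~$U$ deformation retract onto~$F$, so the orbit map $V\to U$ is a
  homotopy equivalence.  Hence
  $H^*(E'\cup E_U,E')\cong H^*(E_U,E'_U)=0$.  Over $B=Q\setminus F$ the
  space~$E$ is a complex line bundle, and so
  \begin{align*}
    H^k(E,E')&\cong H^k(E,\,E'\cup E_U)
    &&\text{(sequence of the triple)}\\
    &\cong H^k(E_B,\,E'_B\cup E_{U\setminus F})
    &&\text{(excision of $E_F$)}\\
    &\cong H^{k-2}(B,\,U\setminus F)
    &&\text{(Thom isomorphism)}.
  \end{align*}
  By excision of~$F$, the last group is
  $H^{k-2}(Q,U)\cong H^{k-2}(Q,F)$.
\end{proof}

\subsection{Cohomology}

We now apply the Lemma to $\pi$ and to~$p$.

\begin{theorem}
  \label{thm:main}
  Let $\Mmod$ be a good modification, at level~$\varepsilon$, of a
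  connected hyperk\"ahler manifold~$M$ with $H^1(M)=0$; for instance, $M$
  may be simply connected.  If $X=\mu^{-1}(\varepsilon)$ is connected, then
  there is an exact sequence $0\to R\to H^2(\Mmod)\to H^2(M)\to0$, and so
  \begin{equation*}
    b_2(\Mmod)=b_2(M)+1.
  \end{equation*}
  For arbitrary~$X$ we have, with real coefficients,
  \begin{equation}
    \label{eq:general}
    b_2(\Mmod)=b_2(M)+1+
    \dim\ker\bigl(\delta\colon\tilde H^0(X)\to H^3(M)\bigr).
  \end{equation}
\end{theorem}

\begin{proof}
  Since $M$ is connected, $X$ is non-empty and $H^1(M)=0$, we have
  $H^0(M,X)=0$ and $H^1(M,X)=\tilde H^0(X)$.  The Lemma for the
  action~\eqref{eq:second}, where $(Q,F)=(M,X)$, therefore shows that $N$
  is connected, that $H^1(N)=0$, and that
  \begin{equation}
    \label{eq:pi}
    0\to H^2(M)\xrightarrow{\ \pi^*\ }H^2(N)\to\tilde H^0(X)
    \xrightarrow{\ \delta\ }H^3(M)
  \end{equation}
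  is exact.

  For the action~\eqref{eq:first} we have $(Q,F)=(\Mmod,\varnothing)$, and
  $\Mmod=p(N)$ is connected.  The Lemma shows first that $H^1(\Mmod)$
  injects into $H^1(N)=0$, and then that
  \begin{equation}
    \label{eq:p}
    0\to R\to H^2(\Mmod)\xrightarrow{\ p^*\ }H^2(N)\to0
  \end{equation}
  is exact.

  If $X$ is connected, then $\tilde H^0(X)=0$, so $\pi^*$ is an isomorphism
  in~\eqref{eq:pi} and \eqref{eq:p} is the sequence claimed.  In general,
  counting dimensions in \eqref{eq:pi} and~\eqref{eq:p}
  gives~\eqref{eq:general}.
\end{proof}

The proof also shows that $\Mmod$ is connected with $H^1(\Mmod)=0$, so the
hypotheses on~$M$ persist when the construction is repeated.

\begin{remark}
  On the way to their theorem, Dancer \& Swann prove that $\Mmod$ is simply
  connected if $M$ is.  We have not needed this, but the fixed points give
  it quickly too.  The submanifold~$X$ has codimension~$3$ in~$M$, so
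  $M\setminus X$ is simply connected, and the fundamental group of the
  circle bundle $N\setminus(X\times\{0\})$ over it is generated by an orbit
  of~\eqref{eq:second}.  This orbit also generates~$\pi_1(N)$, because
  $X\times\{0\}$ has codimension~$4$ in~$N$.  Moving the orbit along a path
  to a fixed point contracts it.  Thus $N$ is simply connected, and hence
  so is the base~$\Mmod$ of the circle bundle~$p$.
\end{remark}

\section{Examples}

\subsection{Toric hyperk\"ahler manifolds}

Let $M^{4n}$ be one of the smooth torus quotients of flat space studied by
Bielawski \& Dancer.  It is simply connected, and the moment map of its
$\mathbb T^n$-action induces a homeomorphism
$M/\mathbb T^n\to\mathbb R^n\otimes\mathbb R^3$,
see~\cite[\S3 and Theorem~6.5]{BD}.  For a circle subgroup
of~$\mathbb T^n$, this identifies $X/\mathbb T^n$ with an affine subspace.
Hence $X$ is connected, and every good modification by such a circle
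raises~$b_2$ by one, as in~\cite[\S5.3]{DS:mod}.  The first case is
$M=\mathbb H$ with $\varepsilon\ne0$, where the modification is the
Eguchi-Hanson space.

\subsection{A disconnected level set}

Give the open set
\begin{equation*}
  M=\{\,(x,y)\in\mathbb H^2:\abs x<1\ \text{or}\ \re y\ne0\,\}
\end{equation*}
the flat hyperk\"ahler structure, and let the circle act on~$x$ alone, so
that $\mu(x,y)=\phi(x)$.  This set is star-shaped about the origin, and so
is contractible.  Choose $\varepsilon$ with $\abs\varepsilon=2$.  Then
$\phi^{-1}(\varepsilon)$ is a free orbit on which $\abs x=2$, so the
modification is good and
\begin{equation*}
  X=\phi^{-1}(\varepsilon)\times\{\,\re y\ne0\,\}
\end{equation*}
consists of two copies of $S^1\times\mathbb R^4$.  All the hypotheses
listed in~\cite[Theorem~4.4]{DS:mod} hold.  However
$\tilde H^0(X;\mathbb R)=\mathbb R$ and $H^3(M)=0$, so \eqref{eq:general}
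gives $b_2(\Mmod)=2$, whereas $b_2(M)=0$.

This can be confirmed directly.  Let $Y$ be the Eguchi-Hanson space
obtained by modifying the first factor, and let $Y_0\subset Y$ be the part
where $\abs x<1$.  There $\phi(x)-\varepsilon$ lies in a ball that misses
the origin, and a section of~$\phi$ over this ball identifies $Y_0$ with
$\{\abs x<1\}$.  Now
\begin{equation*}
  \Mmod=(Y_0\times\mathbb H)\cup(Y\times\{\,\re y\ne0\,\}),
\end{equation*}
and Mayer-Vietoris gives $b_2(\Mmod)=2b_2(Y)=2$.

The metric here is incomplete, which the theorem in~\cite{DS:mod} allows.
On a complete connected four-manifold with effective action the level sets
are always connected, by the classification of Swann~\cite{Swann}; see
also~\cite{DS:hypertoric}, where disconnected fibres are found for
non-Abelian groups acting on complete manifolds.  We do not know whether
the last term of~\eqref{eq:general} can be non-zero for a complete~$M$.

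\section{Three-Sasaki modifications}

Let $\tS$ be a three-Sasaki manifold with a circle symmetry.  Its cone
$\mathbb R_{>0}\times\tS$ is hyperk\"ahler, with moment map
$(t,s)\mapsto t^2\mu_\tS(s)$.  The modification of this cone at level~$0$
is again a cone, whose base is by definition~$\Smod$,
see~\cite[\S6]{DS:mod}.  Since Theorem~\ref{thm:main} asks only for
$b_1=0$, no assumption on the fundamental group is needed in the compact
case.

\begin{proposition}
  Suppose $\tS$ is compact and connected, and that $\mu_\tS^{-1}(0)$ is a
  non-empty connected set on which the circle acts freely.  Then
  $b_2(\Smod)=b_2(\tS)+1$.
\end{proposition}

\begin{proof}
  A three-Sasaki metric has positive Ricci curvature, so $b_1(\tS)=0$ by
  Myers' theorem.  Each cone is homotopy equivalent to its base, and
  Theorem~\ref{thm:main} applies with
  $X=\mathbb R_{>0}\times\mu_\tS^{-1}(0)$.
\end{proof}

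\begin{thebibliography}{99}

\bibitem{BD}
R.~Bielawski and A.~Dancer, \emph{The geometry and topology of toric
  hyperk\"ahler manifolds}, Comm. Anal. Geom. \textbf{8} (2000), 727--760.

\bibitem{Bredon}
G.~E. Bredon, \emph{Introduction to compact transformation groups}, Pure
and Applied Mathematics, vol.~46, Academic Press, 1972.

\bibitem{DS:mod}
A.~Dancer and A.~Swann, \emph{Modifying hyperk\"ahler manifolds with circle
  symmetry}, Asian J. Math. \textbf{10} (2006), 815--826.  Statements and
numbering are quoted from arXiv:math/0510501.

\bibitem{DS:hypertoric}
A.~Dancer and A.~Swann, \emph{Hypertoric manifolds and hyperK\"ahler moment
  maps}, arXiv:1607.04078.

\bibitem{DMS}
Z.~Dancso, M.~McBreen and V.~Shende, \emph{Deletion-contraction triangles
  for Hausel-Proudfoot varieties}, arXiv:1910.00979.

\bibitem{Fisher}
J.~Fisher, \emph{Morse theory with the norm-square of a hyperk\"ahler
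  moment map}, arXiv:1205.4260.

\bibitem{HKLR}
N.~J. Hitchin, A.~Karlhede, U.~Lindstr\"om and M.~Ro\v cek,
\emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys.
\textbf{108} (1987), 535--589.

\bibitem{Lerman}
E.~Lerman, \emph{Symplectic cuts}, Math. Res. Lett. \textbf{2} (1995),
247--258.

\bibitem{MS}
J.~W. Milnor and J.~D. Stasheff, \emph{Characteristic classes}, Annals of
Mathematics Studies, vol.~76, Princeton University Press, 1974.

\bibitem{RS}
J.~I. Royo Prieto and M.~Saralegi-Aranguren, \emph{The Gysin sequence for
  $\mathbb S^3$-actions on manifolds}, arXiv:1001.0388.

\bibitem{Swann}
A.~Swann, \emph{Twists versus modifications}, arXiv:1512.06343.

\end{thebibliography}

\end{document}
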